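\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathrm{i}}

\title[The height and depth of sliding windows]{The height and depth of sliding windows:
scan statistics and multiple coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the exact distribution of the largest and of the smallest number of random points in a sliding
window, on a segment and on a circle, in the discrete and in the continuous model. The formulas hold for
every window length and can be evaluated in polynomial time. One of them gives the probability that $N$
random arcs cover a circle $k$ times. We also determine the capacity of the sliding window constraint and
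the exponential decay rate for the scan statistic of a Poisson process.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{scan statistic} is the largest number of points of a random configuration that fit into a window
of given length. Since the work of Naus~\cite{Naus65} it has become a standard test for clustering, with
applications in epidemiology, sequence analysis and reliability; see the monograph~\cite{GNW}. Its
counterpart, the smallest number of points in a window, is the multiplicity with which randomly placed
intervals cover a segment or a circle.

The models are as follows. Fix positive integers $L\le n$.
\begin{itemize}
\item A \emph{word} consists of $n$ letters $0$ or $1$, of which $N$ are ones. The letters are arranged on a
segment or on a circle, and a \emph{window} consists of $L$ consecutive positions.
\item In the \emph{continuous model}, $N$ independent uniform points are placed on a segment or a circle of
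length $1$, and a window is an interval of length $d$, where $0<d<1$.
\end{itemize}
We call the largest number of ones (or points) in a window the \emph{height}, and the smallest number the
\emph{depth}. For $L=4$, the word $0110100110$ on a segment has height $3$ and depth $1$.

The distributions of these two parameters have been studied for a long time. On the segment, Wallenstein
and Naus~\cite{WN}, Naus~\cite{Naus74} and Huntington and Naus~\cite{HN} cut the segment into blocks of the
length of a window and applied the theorem of Karlin and McGregor~\cite{KM}. Their formulas are sums of
determinants over the possible numbers of points in the blocks, and the number of summands grows
exponentially when there are many blocks and many points. Glaz and Naus~\cite{GN} treated multiple coverage
of the line. Markov chain embeddings~\cite{Fu} need a number of states that is in general exponential in
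$L$, and the symbolic recursion of Huffer and Lin~\cite{HL} is practical for moderate $N$. Applications
therefore rely on approximations and bounds, such as those of Naus~\cite{Naus82} and Janson~\cite{Janson}.

On the circle, depth at least $k$ means that $N$ random arcs of length $d$ cover every point at least $k$
times. Stevens~\cite{Stevens} found the probability of this event for $k=1$ in 1939. For $k\ge2$ there are
formulas for special arc lengths, such as Ajne's~\cite{Ajne} for $d=1/2$, and limit theorems, such as
Holst's~\cite{Holst}. In coding theory, words of bounded height or depth form the \emph{sliding window
constrained codes}~\cite{IC}. Their capacity is usually obtained numerically from a transfer matrix of
exponential size.

In this paper we solve the following three problems.
\begin{itemize}
\item On the segment, we express the distributions of height and depth as a coefficient of a single
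$k\times k$ Toeplitz determinant, where $k$ is the threshold (Theorems~\ref{thm:seg} and~\ref{thm:segc}).
\item On the circle, we express them as a coefficient of the exponential of an explicit series
(Theorems~\ref{thm:circ} and~\ref{thm:circc}). This extends Stevens' formula to all $k$.
\item For long words and for the Poisson process, we determine the exponential rate of the event that the
height is at most $k$. It is given by one scalar equation (Theorems~\ref{thm:rate} and~\ref{thm:poisson}).
\end{itemize}
As far as we know, no exact evaluation of these distributions in time polynomial in all parameters was
available before, and neither was a formula for the rates for general $k$.

Our starting point is the method by which Feierl~\cite{Feierl} analysed the height and range of watermelons,
that is, of families of non-intersecting lattice paths. He counts watermelons in a strip by a
Lindstr\"om--Gessel--Viennot determinant whose entries are sums of binomial coefficients over all mirror
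images, and he passes to the continuum inside the determinant. We show that a word of bounded height or
depth is a watermelon on a cylinder, so that the same kind of determinant applies. The new step is the
encoding. We do not cut the segment into blocks. Instead, we sort the ones by their \emph{rank modulo $k$}
and draw one path for each residue class. All endpoints are then fixed, and the exponentially long sum
disappears. The determinant for periodic path families is due to Gessel and Krattenthaler~\cite{GK}. Other
borrowed tools are credited where they are used.

Section~\ref{sec:prelim} contains the auxiliary results. Section~\ref{sec:seg} introduces the encoding and
treats the segment, and Section~\ref{sec:circ} treats the circle. The exponential rates are determined in
Section~\ref{sec:long}.

\section{Preliminaries}\label{sec:prelim}

The results of this section are essentially known. We prove them in the form in which they are needed.

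All paths in $\Z^2$ consist of east steps $(1,0)$ and north steps $(0,1)$. A \emph{column} is a vertical
lattice line. A family $(P_s)_{s\in\Z}$ of paths is \emph{ordered} if, for every $s$, the path $P_{s+1}$
lies strictly above $P_s$ in each column that both paths meet. We put $\binom{M}{m}=0$ unless $0\le m\le M$,
and $1/m!=0$ for $m<0$. For every integer $m$ we write $(x)_+^m=x^m$ if $x>0$, and $(x)_+^m=0$ if $x\le0$.

\begin{lemma}[cf.~\cite{GK}]\label{lem:cyl}
Let $p=(-p_1,p_2)$ with integers $p_1,p_2\ge1$. Let $(A_s)_{s\in\Z}$ and $(E_s)_{s\in\Z}$ be sequences in
$\Z^2$, each with weakly decreasing abscissae and strictly increasing ordinates, such that $A_{s+k}=A_s+p$
and $E_{s+k}=E_s+p$. Let $N$ be the abscissa of $\sum_{s=1}^k(E_s-A_s)$. Then the number of ordered families
in which $P_s$ runs from $A_s$ to $E_s$ and $P_{s+k}=P_s+p$ equals
\[
[a^N]\det_{1\le s,s'\le k}\Bigg(\sum_{(m,v)\in E_{s'}-A_s+\Z p}\binom{m+v}{m}a^m\Bigg).
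\]
\end{lemma}

\begin{proof}
We first check that, for paths $P_s$ from $A_s$ to $E_s$, being ordered is the same as being pairwise
disjoint. A column met by two of the paths is met by all paths with intermediate indices. Hence ordered
families are disjoint. Conversely, let $P_s$ and $P_{s+1}$ be disjoint. If they have a common column, the
first one is that of $A_s$, and there $P_{s+1}$ is the higher path because $A_{s+1}$ is higher than $A_s$.
The path $P_{s+1}$ then enters each further common column above $P_s$, and by disjointness it lies above
$P_s$ in that column.

Next let $s<s'$ and $r>r'$. A path from $A_s$ to $E_r$ must meet a path from $A_{s'}$ to $E_{r'}$. Indeed,
consider the rectangle formed by the range of abscissae of the first path and the range of ordinates of the
second. The first path crosses it from bottom to top, and the second crosses it from left to right.

The directed graph $\Z^2/\Z p$ is acyclic, and any two vertices are joined by finitely many paths, because
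the coordinates of $p$ have opposite signs. Give east edges the weight $a$ and north edges the weight $1$.
The entries of the matrix are then the generating functions of the paths from $A_s$ to $E_{s'}$ in this
graph. By the Lindstr\"om--Gessel--Viennot lemma~\cite{GV,Lin}, the determinant is the generating function
of the $k$-tuples of vertex-disjoint paths joining the starting points to the end points, each counted with
the sign of its permutation.

Such a tuple lifts to a periodic family of disjoint paths in $\Z^2$ that join $A_s$ to $E_{\pi(s)}$, for a
bijection $\pi$ of $\Z$. By the previous paragraph but one, $\pi$ is increasing, so $\pi(s)=s+r$ for some
$r$. The tuple has $N-rp_1$ east edges. The coefficient of $a^N$ therefore counts the tuples with $r=0$, and
these have positive sign.
\end{proof}

\begin{lemma}\label{lem:cycles}
Let $\Lambda\subset\Z^2$ be a sublattice of finite index $D$. Give the east and north edges of the directed
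graph $\Z^2/\Lambda$ the weights $a$ and $b$. Then
\[
\sum_{\mathcal C}(-1)^{|\mathcal C|}\operatorname{weight}(\mathcal C)
=\exp\Bigg(-D\sum_{\substack{(m,v)\in\Lambda\setminus\{0\}\\ m,v\ge0}}
\frac{1}{m+v}\binom{m+v}{m}a^mb^v\Bigg),
\]
where $\mathcal C$ runs over all \emph{cycle systems}, that is, all sets of vertex-disjoint directed cycles.
\end{lemma}

\begin{proof}
Let $A$ be the weighted adjacency matrix. The left-hand side is the permutation expansion of $\det(I-A)$.
The right-hand side is $\exp(-\sum_{r\ge1}\operatorname{tr}A^r/r)$, since a walk is closed exactly when its
displacement lies in $\Lambda$.
\end{proof}

For real $\alpha\ge1$, let $B_\alpha(t)=1+t+\cdots$ be the generalised binomial series
\cite[Section~5.4]{GKP}, defined by
\begin{equation}\label{eq:B}
B_\alpha(t)=1+tB_\alpha(t)^\alpha .
\end{equation}
Let $W$ be the principal branch of the Lambert function~\cite{Lambert}. It satisfies $W(t)e^{W(t)}=t$ and
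$W(0)=0$, and it is analytic off $(-\infty,-1/e]$.

\begin{lemma}\label{lem:B}
The function $B_\alpha$ continues analytically along every ray from $0$ other than the positive real axis.
On these rays it avoids $(-\infty,0]$, satisfies \eqref{eq:B} with the principal power, and commutes with
complex conjugation. For fixed $t\notin(0,\infty)$ we have
\[
\alpha\log B_\alpha(t/\alpha)\to-W(-t),\qquad\alpha\to\infty .
\]
\end{lemma}

\begin{proof}
Put $f(u)=(u-1)u^{-\alpha}$. The derivative $f'(u)=u^{-\alpha-1}(\alpha-(\alpha-1)u)$ vanishes neither on
$(0,1]$ nor at non-real $u$. The function $f$ maps $(0,1]$ onto $(-\infty,0]$, which settles the negative
axis. For $0<\varphi<\pi$ consider the curve
\[
u(\theta)=e^{\I\theta}\frac{\sin(\varphi+\alpha\theta)}{\sin(\varphi+(\alpha-1)\theta)},
\qquad 0\le\theta<\frac{\pi-\varphi}{\alpha}.
\]
The law of sines in the triangle $0,1,u(\theta)$ gives $\arg(u(\theta)-1)=\varphi+\alpha\theta$ for
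$\theta>0$. Hence $f(u(\theta))$ lies on the ray of argument $\varphi$. Its derivative in $\theta$ never
vanishes, and its modulus runs from $0$ to $\infty$. So $f$ has an analytic inverse along this ray. The
remaining rays are obtained by conjugation.

Finally, $\lambda=\alpha\log B_\alpha(t/\alpha)$ solves $\alpha(e^{\lambda/\alpha}-1)e^{-\lambda}=t$. The
left-hand side converges locally uniformly to $\lambda e^{-\lambda}$, whose inverse branch $-W(-t)$ is
analytic near the compact segment $[0,t]$. Therefore the inverse branches, continued along this segment,
converge as well.
\end{proof}

\section{The segment}\label{sec:seg}

Fix $k\ge1$. We treat both parameters at once by means of a sign $\e$. A word or a point configuration is
\emph{admissible} if
\[
\text{its height is at most $k$}\quad(\e=+1),\qquad\qquad\text{its depth is at least $k$}\quad(\e=-1).
\]
Let $t_1<\dots<t_N$ be the positions of the ones of a word on the segment, where $N\ge k$. For $\e=+1$,
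admissibility means that $t_{i+k}-t_i\ge L$ for $1\le i\le N-k$. For $\e=-1$, it means that
$t_{i+k}-t_i\le L$ for $0\le i\le N+1-k$, where $t_0=0$ and $t_{N+1}=n+1$.

\begin{definition}\label{def:enc}
Let $I=\Z$ or $I=\{1-k,\dots,N+k\}$. An integer sequence $(t_i)_{i\in I}$ is \emph{spaced} if
$\e(t_{i+k}-t_i-L)\ge0$ whenever $i,i+k\in I$. For such a sequence and all $s,j\in\Z$ with $\e s+jk\in I$,
put
\[
y_{s,j}=\e\,(t_{\e s+jk}-jL).
\]
These numbers increase weakly with $j$. Let $P_s$ be the path whose east steps lead from $(j-s,y_{s,j})$ to
$(j-s+1,y_{s,j})$ and are joined by north steps. If $I$ is finite, we delete the first and the last east step
of each $P_s$. We write
\[
p=(-k-\e,\,L).
\]
\end{definition}

In the finite case, the $2k$ \emph{boundary values} $t_i$ with $i\le0$ or $i>N$ determine the starting point
$A_s$ and the end point $E_s$ of every $P_s$.

\begin{lemma}\label{lem:enc}
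Definition~\ref{def:enc} gives a bijection between spaced sequences and families of paths with
$P_{s+k}=P_s+p$. Here, for $I=\Z$, the paths have one east step leaving each column. For finite $I$, the
boundary values are fixed and $P_s$ runs from $A_s$ to $E_s$. The family is ordered if and only if
\begin{itemize}
\item $t$ is strictly increasing, for $I=\Z$;
\item $t_1<\dots<t_N$, for finite $I$ and $\e=+1$;
\item $t_0<\dots<t_{N+1}$, for finite $I$ and $\e=-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Two pairs $(s,j)$ have the same index $i=\e s+jk$ exactly when they differ by a multiple of $(k,-\e)$. An
array $(y_{s,j})$ therefore comes from a sequence $t$ if and only if $y_{s+k,j-\e}=y_{s,j}+L$. This is the
relation $P_{s+k}=P_s+p$. The sequence is spaced if and only if $y_{s,j}$ increases weakly with $j$. This
proves the first assertion.

In the column $j-s$, the path $P_s$ occupies the ordinates from $y_{s,j-1}$ to $y_{s,j}$, and $P_{s+1}$
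occupies those from $y_{s+1,j}$ to $y_{s+1,j+1}$. So $P_{s+1}$ is strictly above $P_s$ there if and only if
$y_{s,j}<y_{s+1,j}$, that is,
\[
\e(t_{i+\e}-t_i)>0,\qquad i=\e s+jk .
\]
For $I=\Z$ every $i$ occurs. For finite $I$, both paths meet the column exactly when $i$ and $i+\e+k$ lie in
$\{1,\dots,N+k\}$, that is, when $1\le i\le N-\e$.
\end{proof}

Let $w^\e_{n,N}$ be the number of admissible words on the segment. In the next two theorems we exclude the
classical case $\e=-1$, $k=1$, in which $p$ is vertical.

\begin{theorem}\label{thm:seg}
Let $n\ge L\ge k$, $N\ge k$ and $k+\e\ge1$. Put $M_\ell=\e\big(n-N+1-(\ell-\e)(L-k-\e)\big)$. Then
\[
w^\e_{n,N}=(-1)^{(k-1)N}\,[X^N]\det_{1\le i,j\le k}
\Bigg(\sum_{\ell\ge0}\binom{M_\ell}{\ell+\e(\ell k-N+i-j)}X^\ell\Bigg).
\]
\end{theorem}

\begin{proof}
For $1\le i,j\le k$ we prescribe the boundary values
\[
\begin{aligned}
t_{i-k}&=i-L,&\qquad t_{N+j}&=n-k+j+L &\qquad&(\e=+1),\\
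t_{i-k}&=i-k,& t_{N+j}&=n+j &&(\e=-1).
\end{aligned}
\]
For $\e=+1$, the spacing conditions that involve a boundary value read $t_i\ge i$ and $t_{N-k+j}\le n-k+j$.
For $t_1<\dots<t_N$ they are equivalent to $t_1\ge1$ and $t_N\le n$. For $\e=-1$ and $t_0<\dots<t_{N+1}$,
they are equivalent to $t_k-t_0\le L$ and $t_{N+1}-t_{N+1-k}\le L$. By Lemma~\ref{lem:enc}, admissible words
thus correspond to ordered periodic families of paths from $A_s$ to $E_s$.

Each of the two groups of boundary values consists of $k$ consecutive integers. Consequently $A_{s+1}-A_s$
and $E_{s+1}-E_s$ are equal to $(-1,1)$, except once in each period, when they are equal to
$(-1-\e,L-k+1)$. So Lemma~\ref{lem:cyl} applies. The paths $P_1,\dots,P_k$ have $N$ east steps in total, one
for each of $t_1,\dots,t_N$.

Modulo $p$, the starting points are $\e(k-i,t_{i-k})+(1,0)$ for $1\le i\le k$, and the end points are
$\e(-N-j,t_{N+j})$ for $1\le j\le k$. The $i$-th starting point and the $j$-th end point belong to the same
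path when $N+j\equiv i\pmod k$. Numbering rows and columns by $i$ and $j$ therefore introduces the sign of
the $N$-th power of a $k$-cycle, which is $(-1)^{(k-1)N}$.

The displacement from the $i$-th starting point to the image $\e(-N-j,t_{N+j})-\e(\ell+1)p$ of the $j$-th end
point is $(m,v)$, where
\[
m=\ell+\e(\ell k-N+i-j),\qquad v=\e\big(t_{N+j}-t_{i-k}-(\ell+1)L\big).
\]
Inserting the boundary values gives $m+v=M_\ell$. Only $\ell\ge0$ contributes: this follows from $m\ge0$ if
$\e=+1$, and from $v\ge0$ if $\e=-1$. Finally, in any term of the expanded determinant,
\begin{equation}\label{eq:degree}
\sum m=(1+\e k)\sum\ell-\e kN .
\end{equation}
Since $1+\e k\ne0$, we have $\sum m=N$ if and only if $\sum\ell=N$.
\end{proof}

\begin{theorem}\label{thm:segc}
Let $0<d<1$, $N\ge k$ and $k+\e\ge1$. The probability that $N$ independent uniform points on the unit
segment are admissible equals
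\[
(-1)^{(k-1)N}N!\,[X^N]\det_{1\le i,j\le k}
\Bigg(\sum_{\ell\ge0}\frac{\big(\e(1-(\ell-\e)d)\big)_+^{\,m}}{m!}X^\ell\Bigg),
\qquad m=\ell+\e(\ell k-N+i-j).
\]
\end{theorem}

\begin{proof}
Let $n\to\infty$ with $L=\lfloor dn+\e\sqrt n\rfloor$. The positions of the ones in a uniform word with $N$
ones, divided by $n$, converge in distribution to the order statistics of $N$ uniform points. Almost surely
none of the relevant distances equals $d$. Hence the required probability is the limit of
$N!\,n^{-N}w^\e_{n,N}$.

In Theorem~\ref{thm:seg} only $0\le\ell\le N$ matters, and $M_\ell/n\to\e(1-(\ell-\e)d)$. If this limit is
zero, then $\ell-\e>0$, and our choice of $L$ gives $M_\ell\to-\infty$. In all cases, therefore,
\[
n^{-m}\binom{M_\ell}{m}\to\frac{\big(\e(1-(\ell-\e)d)\big)_+^{\,m}}{m!}.
\]
By \eqref{eq:degree}, the exponents $m$ in each contributing term add up to $N$.
\end{proof}

\begin{remark}
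The entries may be truncated after $X^N$. The determinant then has degree at most $kN$ and can be
interpolated from $kN+1$ numerical determinants of size $k$. Both formulas can thus be evaluated with a
number of arithmetic operations that is polynomial in $N$ and $k$.

For $\e=+1$ and $k=1$, Theorem~\ref{thm:segc} gives the familiar value $(1-(N-1)d)_+^N$. For $\e=+1$, $k=2$
and $N=3$ it gives $3(1-d)^2-2(1-d)^3$, the probability that three points have range larger than $d$.
\end{remark}

\section{The circle}\label{sec:circ}

Let $c^\e_{n,N}$ be the number of admissible words on the circle $\Z/n\Z$, where $1\le N\le n$. List the ones
of the periodic extension of a word as a strictly increasing sequence $(t_i)_{i\in\Z}$, so that
$t_{i+N}=t_i+n$. The word is admissible if and only if this sequence is spaced. Summing the spacing
conditions over a period shows that $c^\e_{n,N}=0$ unless
\[
V=\e(kn-NL)\ge0,
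\]
which we assume from now on. Put
\[
q=(-N,n),\qquad\Lambda=\Z p+\Z q,\qquad D=n+V .
\]
The index of $\Lambda$ in $\Z^2$ is $|(k+\e)n-NL|=D$.

The second period turns the cylinder into a torus. On a torus, the sign of a cycle system depends only on
its homology class. This is familiar from the dimer model~\cite{KOS} and from circulant
determinants~\cite{LWW}, and the first assertion of the next lemma is an instance of it.

\begin{lemma}\label{lem:torus}
Every cycle system on $\Z^2/\Lambda$ with $N$ east edges and $V$ north edges consists of $\gcd(N,k)$ cycles.
The number of these systems is $\frac Dn\,c^\e_{n,N}$.
\end{lemma}

\begin{proof}
Consider a non-empty cycle system with $N'$ east and $V'$ north edges. Its preimage in $\Z^2$ is a
$\Lambda$-invariant family of disjoint doubly infinite paths. Each path divides the plane into a south-east
and a north-west side. We can therefore number the paths as $(P_s)_{s\in\Z}$ from south-east to north-west,
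uniquely up to a shift. Translations preserve this order, so $P_s+\lambda=P_{s+h(\lambda)}$ for a
homomorphism $h\colon\Lambda\to\Z$. We extend $h$ linearly to the plane.

For $z\in\Z^2$, let $H(z)$ be the largest $s$ such that the unit square with lower left corner $z$ lies
north-west of $P_s$. Then $H-h$ is $\Lambda$-periodic. Passing to the square above raises $H$ by one if the
edge crossed belongs to a path, and leaves $H$ unchanged otherwise. Passing to the square on the right lowers
$H$ by one in the same way. Averaging these increments over the torus gives
\[
h(x,y)=\frac{N'y-V'x}{D}.
\]
Now $NL+V(k+\e)=kD$ and $Nn+VN=ND$, and $p$ and $q$ are linearly independent. Hence
\begin{equation}\label{eq:hom}
(N',V')=(N,V)\quad\Longleftrightarrow\quad h(p)=k\ \text{ and }\ h(q)=N .
\end{equation}

Suppose that \eqref{eq:hom} holds. The cycles correspond to the cosets of $h(\Lambda)=k\Z+N\Z$ in $\Z$, which
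proves the first assertion. The vector $(N,V)=\e(kq-Np)$ lies in the kernel of $h$. So each $P_s$ is
invariant under this vector and has exactly one east step leaving each column.

It follows from \eqref{eq:hom} that numbered systems with $N$ east and $V$ north edges are the same as
ordered families of such paths with $P_{s+k}=P_s+p$ and $P_{s+N}=P_s+q$. The last relation says that
$y_{s+N,j}=y_{s,j}+n$. By Lemma~\ref{lem:enc}, these families correspond bijectively to strictly increasing
spaced sequences with $t_{i+N}=t_i+n$.

By translation invariance, a fraction $N/D$ of the systems use the east edge at the origin. Number the paths
of such a system so that $P_0$ contains this edge. This amounts to $t_0=0$. These systems therefore
correspond to the admissible words with a one at position $0$, and there are $\frac Nn c^\e_{n,N}$ such
words.
\end{proof}

\begin{theorem}\label{thm:circ}
For $1\le N\le n$ and $V\ge0$ we have
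\[
c^\e_{n,N}=(-1)^{\gcd(N,k)}\,\frac nD\,[X^NY^k]
\exp\Bigg(-D\sum_{\ell\ge1,\ r\ge0}\frac1{m+v}\binom{m+v}{m}X^\ell Y^r\Bigg),
\]
where $m=\ell+\e(\ell k-rN)$ and $v=\e(rn-\ell L)$, and the sum is restricted to $m,v\ge0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:torus}, the coefficient of $a^Nb^V$ in Lemma~\ref{lem:cycles} equals
$(-1)^{\gcd(N,k)}\frac Dn c^\e_{n,N}$. Write the points of $\Lambda$ as $(m,v)=\e(rq-\ell p)$. This gives the
stated values of $m$ and $v$, and $(N,V)$ corresponds to $(\ell,r)=(N,k)$. Conversely,
\[
D\ell=nm+Nv,\qquad Dr=Lm+(k+\e)v .
\]
Hence the non-zero points with $m,v\ge0$ have $\ell\ge1$ and $r\ge0$.
\end{proof}

\begin{theorem}\label{thm:circc}
Let $0<d<1$ and $\e(k-Nd)>0$, and put $\delta=1+\e(k-Nd)$. The probability that $N$ independent uniform points
on a circle of length $1$ are admissible equals
\[
(-1)^{\gcd(N,k)}\,\frac{N!}{\delta}\,[X^NY^k]
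\exp\Bigg(-\delta\sum_{\ell\ge1,\ r\ge0}\frac{\big(\e(r-\ell d)\big)_+^{\,m-1}}{m!}X^\ell Y^r\Bigg),
\qquad m=\ell+\e(\ell k-rN).
\]
For $\e=-1$ this is the probability that $N$ independent uniform arcs of length $d$ cover every point of the
circle at least $k$ times. If $\e(k-Nd)\le0$, the probability is zero.
\end{theorem}

\begin{proof}
The $N$ distances from a point to its $k$-th successor add up to $k$, and almost surely none of them equals
$d$. This gives the last assertion. The arcs that cover a given point are those which start in the window
ending at that point, which gives the interpretation for $\e=-1$.

As in the proof of Theorem~\ref{thm:segc}, the probability is the limit of $N!\,n^{-N}c^\e_{n,N}$ with
$L=\lfloor dn+\e\sqrt n\rfloor$. Only the pairs with $\ell\le N$ and $r\le k$ matter in
Theorem~\ref{thm:circ}. We have $D/n\to\delta$ and $v/n\to\e(r-\ell d)$. If the latter limit is zero or
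negative, then $v<0$ for large $n$, and the term is absent. Otherwise, for $m\ge0$,
\[
n^{-m}\,\frac D{m+v}\binom{m+v}{m}\to\delta\,\frac{\big(\e(r-\ell d)\big)^{m-1}}{m!}.
\]
In every product that contributes to the coefficient of $X^NY^k$, the exponents $m$ add up to $N$.
\end{proof}

The shape of these formulas recalls Bizley's enumeration of lattice paths below a line~\cite{Bizley}. Once
the terms of the exponent are known, the required coefficient is obtained in $O(N^2k^2)$ arithmetic
operations from the recurrence that results from applying $X\partial_X$ to the exponential.

\begin{remark}
Let $\e=-1$. For $k=1$, the terms with $r=0$ contribute the factor $(1-X)^N$, and the probability is
\[
\sum_{\ell=0}^N(-1)^{N-\ell}\binom N\ell(\ell d-1)_+^{N-1}
=\sum_{\ell=0}^N(-1)^{\ell}\binom N\ell(1-\ell d)_+^{N-1}.
\]
This is Stevens' formula~\cite{Stevens}. For $k=2$ and $Nd>2$, the probability of covering the circle twice is
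\begin{equation}\label{eq:double}
(-1)^N\Bigg(\frac{Nd-1}{2}\sum_{\ell=1}^{N-1}\binom N\ell(\ell d-1)_+^{N-\ell-1}
\big((N-\ell)d-1\big)_+^{\ell-1}-(Nd-2)^{N-1}\Bigg).
\end{equation}
Some values are listed in Table~\ref{tab:double}. Those for $d=1/2$ agree with Ajne's formula~\cite{Ajne}.
\end{remark}

\begin{table}[ht]
\caption{The probability \eqref{eq:double} that $N$ random arcs of length $d$ cover the circle twice.}
\label{tab:double}
\begin{tabular}{c|c|c|c|c}
 & $N=5$ & $N=6$ & $N=7$ & $N=8$\\ \hline
$d=1/2$ & $1/16$ & $1/4$ & $29/64$ & $5/8$\\
$d=2/5$ & $0$ & $38/3125$ & $1261/15625$ & $16129/78125$
\end{tabular}
\end{table}

\section{Long words}\label{sec:long}

In this section $\e=+1$ and $L\ge k+1$. For words, the case of the depth follows by exchanging zeros and
ones. We put
\[
\alpha=\frac L{k+1},\qquad\omega=e^{2\pi\I/(k+1)},\qquad Z_{n,L}(z)=\sum_{N\ge0}w^+_{n,N}z^N\quad(z>0).
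\]
If the letters are independent and equal to $1$ with probability $z/(1+z)$, then the height is at most $k$
with probability $(1+z)^{-n}Z_{n,L}(z)$.

A \emph{state} is an integer vector $c$ with $1\le c_1<\dots<c_k\le L$. Consider the words that satisfy
$t_{i+k}-t_i\ge L$ for all $i$ and, in addition, $t_i\ge c_i$ for $i\le\min(k,N)$. After a first letter $0$,
the rest of the word is subject to the same conditions with the state
\[
c^0=\big(\max(c_i-1,i)\big)_{1\le i\le k}.
\]
A first letter $1$ is possible only if $c_1=1$, and it leads to the state $c^1=(c_2-1,\dots,c_k-1,L)$. Hence
$Z_{n,L}(z)$ is the entry of $T(z)^n\mathbf 1$ at the state $(1,\dots,k)$, where $\mathbf 1$ is the all-ones
vector and
\[
(T(z)F)(c)=F(c^0)+z\,[c_1=1]\,F(c^1).
\]

From any state, $L$ zeros lead to $(1,\dots,k)$, and a further zero fixes this state. From $(1,\dots,k)$, the
word of length $L$ with ones at $c_1,\dots,c_k$ leads to $c$. So $T(z)$ is primitive. Its Perron root
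$\rho_L(z)\ge1$ is a simple eigenvalue and is therefore real analytic in $z>0$.

The next lemma provides an eigenvector in the form of another $k\times k$ determinant. It is a Bethe vector
of the kind used for the totally asymmetric exclusion process; compare~\cite{DL,Schutz}.

\begin{lemma}\label{lem:bethe}
For $\eta>0$ put
\[
u_j=B_\alpha(\omega^j\eta)\quad(1\le j\le k),\qquad x(\eta)=\prod_{j=1}^ku_j,\qquad
z(\eta)=\eta\,x(\eta)^{-\alpha}.
\]
Then $x(\eta)>0$ and $\rho_L(z(\eta))=1/x(\eta)$.
\end{lemma}

\begin{proof}
Write $x=x(\eta)$ and $z=z(\eta)$. By Lemma~\ref{lem:B}, the $u_j$ form conjugate pairs, apart from one
positive number if $k$ is odd. So $x>0$ and $\prod_ju_j^\alpha=x^\alpha$. The equation
$u_j-1=\omega^j\eta u_j^\alpha$ shows that the $u_j$ are distinct and different from $1$, and that
\begin{equation}\label{eq:roots}
\frac{u_j^L}{(1-u_j)^{k+1}}=\frac{(-1)^{k+1}}{\eta^{k+1}},\qquad
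\prod_{j=1}^k(1-u_j)=\eta^kx^\alpha .
\end{equation}
For all $c\in\Z^k$ define
\[
F(c)=\det_{1\le i,j\le k}\big(u_j^{c_i}(1-u_j)^{-i}\big).
\]
Let $e_1,\dots,e_k$ be the unit vectors. We claim that
\begin{enumerate}
\item[(a)] $F(c+e_1+\dots+e_k)=xF(c)$;
\item[(b)] $F(c)=F(c+e_{i+1})$ if $c_i=c_{i+1}$;
\item[(c)] $F(c)-F(c+e_1)=zF(c_2,\dots,c_k,c_1+L)$.
\end{enumerate}
Property (a) is clear. In (b), the difference of the two sides is a determinant whose rows $i$ and $i+1$
coincide. The left-hand side of (c) is the determinant $\Delta$ obtained from $F(c)$ by replacing the first
row by $(u_j^{c_1})_j$. In $F(c_2,\dots,c_k,c_1+L)$, take the factor $1-u_j$ out of column $j$ and move the
last row to the top. By \eqref{eq:roots}, the result is
\[
\eta^kx^\alpha\cdot(-1)^{k-1}\cdot\frac{(-1)^{k+1}}{\eta^{k+1}}\,\Delta=\frac\Delta z ,
\]
which proves (c).

Now let $c$ be a state. If $c_1>1$, then $xF(c^0)=F(c)$ by (a). If $c_1=1$, then (a) and repeated use of (b)
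give
\[
xF(c^0)=F\big((\max(c_i,i+1))_i\big)=F(c+e_1),\qquad xF(c^1)=F(c_2,\dots,c_k,c_1+L).
\]
Together with (c), this shows that $xT(z)F=F$ on the set of states. Moreover, $F(1,\dots,k)$ is a Vandermonde
determinant in the distinct non-zero numbers $u_j/(1-u_j)$, so it does not vanish. Hence $1/x$ is an
eigenvalue of $T(z)$.

It remains to identify this eigenvalue. The matrix $T(0)$ has the simple eigenvalue $1$, and all its other
eigenvalues are $0$. As $\eta\to0$ we have $x\to1$ and $z\to0$. So $1/x(\eta)$ is the Perron root for small
$\eta$. Both $1/x(\eta)$ and $\rho_L(z(\eta))$ are real analytic on $(0,\infty)$, and therefore they agree
everywhere.
\end{proof}

\begin{theorem}\label{thm:rate}
For every $z>0$, the equation
\begin{equation}\label{eq:rate}
x=\prod_{j=1}^kB_\alpha\big(\omega^jzx^\alpha\big)
\end{equation}
has exactly one positive solution $x$. There are constants $C>0$ and $0<\vartheta<1$, depending on $k$, $L$
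and $z$, such that
\[
Z_{n,L}(z)=Cx^{-n}\big(1+O(\vartheta^n)\big),\qquad n\to\infty .
\]
In particular, the capacity of the constraint ``at most $k$ ones in every $L$ consecutive letters'' is
$-\log_2x$, where $x$ is the solution for $z=1$.
\end{theorem}

\begin{proof}
The function $z(\eta)$ is continuous and tends to $0$ as $\eta\to0$. By Lemma~\ref{lem:bethe}, it satisfies
$z(\eta)=\eta\rho_L(z(\eta))^\alpha\ge\eta$. So it takes every positive value. If $z(\eta)=z$, then $x(\eta)$
solves \eqref{eq:rate}. Conversely, let $x>0$ be a solution and put $\eta=zx^\alpha$. Then $x(\eta)=x$ and
$z(\eta)=z$, so $x=1/\rho_L(z)$ by Lemma~\ref{lem:bethe}. The asymptotics now follow from the
Perron--Frobenius theorem.
\end{proof}

\begin{theorem}\label{thm:poisson}
Consider a Poisson process of intensity $\mu>0$ on $[0,\tau]$, with windows of length $1$. The equation
\begin{equation}\label{eq:poisson}
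g=\sum_{j=1}^kW\Big(-\frac{\omega^j\mu e^{-g}}{k+1}\Big)
\end{equation}
has exactly one real solution $g$, and
\[
\lim_{\tau\to\infty}\frac1\tau\log\P\{\text{height}\le k\}=(k+1)g-\mu .
\]
\end{theorem}

\begin{proof}
For $t>0$ put $G(t)=\sum_{j=1}^kW(-\omega^jt)$ and $\mu(t)=(k+1)te^{G(t)}$. The real solutions of
\eqref{eq:poisson} are the numbers $G(t)$ with $\mu(t)=\mu$.

Fix $t$, take $\eta=t/\alpha$ in Lemma~\ref{lem:bethe}, and let $L\to\infty$. By Lemma~\ref{lem:B},
\[
Lz(\eta)\to\mu(t),\qquad L\log\rho_L(z(\eta))\to(k+1)G(t).
\]
In particular $G\ge0$, so that $\mu(t)$ takes every positive value. An admissible word has at most
$k\lceil n/L\rceil$ ones. Hence $\rho_L(z)\le\rho_L(\kappa z)\le\kappa^{k/L}\rho_L(z)$ for $\kappa\ge1$, and
it follows that
\begin{equation}\label{eq:limit}
L\log\rho_L(z_L)\to(k+1)G(t)\qquad\text{whenever }Lz_L\to\mu(t).
\end{equation}
Thus $G(t)$ is determined by $\mu(t)$, which proves the first assertion.

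The probability decreases with $\tau$, so we may assume that $\tau$ is an integer. We have
\[
\Phi_\tau:=e^{\mu\tau}\P\{\text{height}\le k\}
=\sum_{N\ge0}\mu^N\operatorname{vol}\{0<x_1<\dots<x_N<\tau:\ x_{i+k}-x_i>1\text{ for all }i\}.
\]
Fix an integer $M\ge k$ and put $t_i=\lceil Mx_i\rceil$. Each value of $(t_i)$ corresponds to a box of volume
$M^{-N}$. If $(t_i)$ is strictly increasing and $t_{i+k}-t_i\ge M+1$, then the interior of the box lies in
the region above. Conversely, a point of the region has $N\le k\tau$, and its sequence $(t_i)$ is weakly
increasing with $t_{i+k}-t_i\ge M$. The numbers $t_i+i-1$ are then the positions of the ones in a word of
length $(M+k)\tau$ that is admissible for $L=M+k$. Consequently
\[
Z_{M\tau,\,M+1}(\mu/M)\le\Phi_\tau\le Z_{(M+k)\tau,\,M+k}(\mu/M).
\]
All limit points of $\tau^{-1}\log\Phi_\tau$ therefore lie between $M\log\rho_{M+1}(\mu/M)$ and
$(M+k)\log\rho_{M+k}(\mu/M)$. By \eqref{eq:limit}, both bounds tend to $(k+1)g$ as $M\to\infty$.
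\end{proof}

\begin{remark}
Equation~\eqref{eq:rate} contains two classical families. For $k=1$ it reduces to $x+zx^L=1$. For $L=k+1$ we
have $B_1(t)=1/(1-t)$, and it reduces to the equation $x(1+zx+\dots+(zx)^k)=1$ for words without $k+1$
consecutive ones. In the first case outside these families, $k=2$ and $L=4$, it gives $1/x=1.714\dots$ for
$z=1$. For $k=1$, Equation~\eqref{eq:poisson} becomes $2g\,e^{2g}=\mu$, the equation for the pressure of a gas
of hard rods.

We have not determined the constant $C$ in Theorem~\ref{thm:rate}. The joint distribution of height and depth
also remains open, since our encoding handles only one of the two constraints at a time.
\end{remark}

\end{document}
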